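\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Cartan geometries with reductive symmetry group\\ on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fii}{\mathfrak{i}}
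\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\KS}{\operatorname{KS}}

\begin{document}
\maketitle

\begin{abstract}
We consider holomorphic Cartan geometries, flat or curved, modelled on arbitrary homogeneous spaces of reductive groups. We prove that a smooth projective variety bearing one is a bundle of flag varieties over an \'etale quotient of an abelian scheme whose base is locally Hermitian symmetric. For abelian schemes over canonically polarized bases of Picard number one, we reach the same conclusion for every model.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

\begin{definition}
Let $G$ be a connected complex Lie group and $H$ a closed complex subgroup, with Lie algebras $\fg$ and $\fh$. A \emph{holomorphic Cartan geometry} modelled on $G/H$ on a complex manifold $M$ is a holomorphic principal $H$-bundle $E \to M$, together with a holomorphic connection on $E\times_H G$ whose connection form identifies each tangent space of $E$ with $\fg$. We call $G$ \emph{reductive} if $\fg$ is reductive. This puts no condition on $H$.
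\end{definition}

When the connection is flat, a Cartan geometry is a locally homogeneous structure. McKay and Pokrovskiy \cite{MP} determined one imprimitive family of such structures on Hopf surfaces, as a step towards finding all holomorphic Cartan geometries on compact complex surfaces. Behind their programme lies a uniformization problem: which compact complex manifolds carry a Cartan geometry at all? Above dimension two there is no usable list of models, so the problem cannot be treated one model at a time.

On projective varieties, most of what is known concerns flat geometries, or geometries modelled on flag varieties. Kobayashi and Ochiai \cite{KO}, and then McKay \cite{McKayKE}, treated Hermitian symmetric models on K\"ahler--Einstein manifolds. Jahnke and Radloff \cite{JR} found the projective manifolds with flat projective connections. Biswas and McKay \cite{BM} reduced the problem, for every model, to varieties with no rational curves. For further work on flat geometries see \cite{BM2}, and on parabolic geometries see \cite{McKayPar}.

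This paper uniformizes the smooth projective varieties which carry a Cartan geometry with $G$ reductive (theorem~\ref{thm:main}). Each is built from a flag variety, a family of abelian varieties, and a compact quotient of a bounded symmetric domain. Its universal covering space is the product of a flag variety, a vector space and that domain. The subgroup $H$ is arbitrary and need not be algebraic, and we assume nothing about curvature or torsion. For nonreductive $G$ we have only a partial result, under a hypothesis on the Picard number (theorem~\ref{thm:any}).

The method is to find, inside the given geometry, a smaller one with a Hermitian symmetric model. Slope estimates show that the cotangent spaces of the base are abelian inner ideals of $\fg$. A Jordan decomposition then cuts the structure group down.

We use one very recent result, the numerical abundance theorem in the preprint \cite{Abundance}. It enters only in proposition~\ref{prop:scheme}. Proposition~\ref{prop:main} and theorem~\ref{thm:any}, which contain the new ideas, do not depend on it.

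\subsection{Organization of this paper}

Sections~\ref{sec:survey} and~\ref{sec:bundles} collect facts about abelian schemes and slopes of bundles on them. Section~\ref{sec:structures} reduces the problem to abelian schemes. Section~\ref{sec:model} contains the Lie theory, and section~\ref{sec:examples} shows that every locally symmetric base occurs. We treat reductive groups in section~\ref{sec:classification} and arbitrary groups in section~\ref{sec:any}.

\section{Definition and survey of abelian schemes}\label{sec:survey}

\subsection{The Hodge bundle}

An \emph{abelian scheme} $\pi : M \to S$ over a smooth projective variety is a smooth projective family of abelian varieties with a zero section. We identify $S$ with the zero section. The \emph{Hodge bundle} $F=\pi_*\Omega_{M/S}$ fits into an exact sequence
\begin{equation}\label{eq:cotangent}
0 \to \pi^*\Omega_S \to \Omega_M \to \pi^*F \to 0,
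\end{equation}
which splits along $S$. It is a subbundle of the flat bundle of first cohomology groups of the fibers, and a polarization identifies the quotient with $F^*$. The Kodaira--Spencer map
\[
\KS : F \to \Omega_S\otimes F^*
\]
gives the extension class of \eqref{eq:cotangent} on each fiber. It makes $F\oplus F^*$ into a Higgs bundle, semistable of degree zero for every ample class on $S$; see Simpson \cite{Simpson}. In other words, $\KS$-invariant subsheaves have degree at most zero.

A \emph{torsion multisection} is a component $\Sigma$ of the kernel of multiplication by a positive integer. It is a finite \'etale cover of $S$, and $TM|_\Sigma=T\Sigma\oplus \pi^*F^*|_\Sigma$. The union of the torsion multisections is Zariski dense in $M$.

\subsection{The base}

We call a smooth projective variety \emph{locally symmetric} if it is covered by a bounded symmetric domain, possibly a point.

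\begin{lemma}\label{lem:product}
A smooth projective variety with ample canonical bundle has a finite \'etale cover which is a product. Each factor is either locally symmetric, or has a K\"ahler--Einstein metric with irreducible restricted holonomy.
\end{lemma}
\begin{proof}
By Frankel \cite{Frankel}, a finite cover is the product of a locally symmetric variety and a variety $\Gamma\backslash X$, with $X$ simply connected and $\operatorname{Aut}X$ discrete. Since $\operatorname{Aut}X$ acts properly, $\Gamma$ has finite index in it. Let $X=\prod X_i$ be the de Rham decomposition of the K\"ahler--Einstein metric. The group $\prod\operatorname{Aut}X_i$ has finite index in $\operatorname{Aut}X$, so $\prod(\Gamma\cap\operatorname{Aut}X_i)$ has finite index in $\Gamma$.
\end{proof}

\begin{theorem}[McKay \cite{McKayKE}, after Kobayashi and Ochiai \cite{KO}]\label{thm:KO}
A smooth projective variety with ample canonical bundle, bearing a holomorphic Cartan geometry modelled on an irreducible compact Hermitian symmetric space, is locally symmetric.
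\end{theorem}

\section{Bundles on abelian schemes}\label{sec:bundles}

\subsection{Numerically flat bundles}

A vector bundle is \emph{numerically flat} if it and its dual are nef. A nef bundle whose determinant is numerically trivial is numerically flat, and a nonzero section of a numerically flat bundle vanishes nowhere \cite{DPS}. On a projective manifold, a bundle with a holomorphic connection has vanishing rational Chern classes \cite{Atiyah}.

\begin{lemma}\label{lem:flat}
Let $Z$ be a smooth projective variety with $K_Z\equiv0$. Every vector bundle $V$ on $Z$ with a holomorphic connection is semistable and numerically flat.
\end{lemma}
\begin{proof}
By Yau's theorem, $\Omega_Z$ is semistable of degree zero. So if $V'$ is the maximal destabilizing subsheaf, its second fundamental form $V'\to\Omega_Z\otimes V/V'$ vanishes. Then $V'$ has a connection, so it has degree zero, and $V$ is semistable. By \cite[Theorem 2]{Simpson}, $V$ is an iterated extension of unitary flat bundles.
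\end{proof}

\subsection{Slopes}\label{subsec:slopes}

Take an abelian scheme $\pi : M\to S$ with $K_S$ ample and $s=\dim S\ge1$. Pick an ample class $\kappa$ on $S$. For a line bundle $L$ on $M$, let
\[
\deg L = c\; c_1(L|_S)\cdot\kappa^{s-1},
\]
with the constant $c>0$ chosen so that $\mu_{\max}(\Omega_S)=1$. On a torsion multisection we use the pullback of $\kappa$, and divide degrees by the number of sheets.

By the theorem of the cube, $L$ and $\pi^*(L|_S)$ differ by a torsion line bundle on each torsion multisection. So $\deg L$ can be computed on any one of them. By Zariski density, effective divisors have nonnegative degree. Hence $\deg$ is intersection with a movable curve class \cite{BDPP}. For such classes Harder--Narasimhan filtrations exist, and tensor products of semistable sheaves, modulo torsion, are semistable \cite{GKP}. All slopes on $M$ refer to this degree.

\begin{lemma}\label{lem:restrict}
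Let $V'$ be a nonzero subsheaf of a vector bundle $V$ on $M$. For some torsion multisection $\Sigma$, the bundle $V|_\Sigma$ has a subsheaf of the same rank as $V'$ and of slope at least $\mu(V')$.
\end{lemma}
\begin{proof}
Pick $\Sigma$ meeting the open set on which $V'$ is a subbundle. The line bundle $(\det V')|_\Sigma$ maps nontrivially to the determinant of the saturation of the image of $V'$ in $V|_\Sigma$.
\end{proof}

The next lemma is a form of Arakelov's inequality.

\begin{lemma}\label{lem:Arakelov}
The Harder--Narasimhan slopes of $F$ on $S$, and of $\pi^*F$ on $M$, lie in the interval $[0,1)$.
\end{lemma}
\begin{proof}
Every subsheaf of $F^*$ is $\KS$-invariant, so $\mu_{\min}(F)\ge0$. Suppose that $F'\subset F$ is semistable of slope at least $1$. Since $\mu_{\min}(TS)=-1$, the image of $F'\otimes TS$ in $F^*$ has nonnegative degree. The sum of $F'$ and this image is an invariant subsheaf of positive degree, which is impossible. The same argument applies on every finite \'etale cover of $S$. Now apply lemma~\ref{lem:restrict} to $\pi^*F$ and its dual.
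\end{proof}

\section{Geometric structures on projective varieties}\label{sec:structures}

\subsection{Reductions of structure group}

Given a Cartan geometry, let $\cA=E\times_H\fg$ and $\cH=E\times_H\fh$. The bundle $\cA$ has a holomorphic connection. The connection form gives an isomorphism
\[
TM=\cA/\cH,
\]
so $\Omega_M$ is the annihilator of $\cH$ in $\cA^*$. Dividing $G$ and $H$ by the kernel of the action on $G/H$, we can always arrange that $\fh$ contains no nonzero ideal of $\fg$. This preserves reductivity.

Take any holomorphic reduction of $E\times_HG$ to a closed complex subgroup $P$, with adjoint bundle $\mathcal P\subset\cA$. Its \emph{second fundamental form} $\theta_P : TM\to\cA/\mathcal P$ is the connection form modulo $\fp$. If one reduction lies inside another, the second fundamental form of the first projects to that of the second. In a local trivialization with connection form $\gamma$, a reduction $x\mapsto g(x)P$ has
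\begin{equation}\label{eq:theta}
\theta_P=\gamma+dg\,g^{-1} \pmod{\operatorname{Ad}(g)\fp}.
\end{equation}
We use the same notation for any principal bundle with a holomorphic connection.

\subsection{Rational curves}

\begin{theorem}[Biswas and McKay \cite{BM}]\label{thm:drop}
Let $M$ be a smooth projective variety with a holomorphic Cartan geometry modelled on $G/H$. Then $M$ is a holomorphic bundle of flag varieties over a smooth projective variety $M_0$ which contains no rational curves. The variety $M_0$ has a holomorphic Cartan geometry modelled on $G/H'$, for some $H'\supset H$.
\end{theorem}

Here a point counts as a flag variety. Three standard facts hold for a smooth projective variety with no rational curves. Rational maps to it from regular varieties are morphisms. Its canonical bundle is nef, by Mori's theorem. If its canonical bundle is big, then it is ample \cite{Kawamata}. We also need the following case of \cite[Theorem 1.1]{Abundance}.

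\begin{theorem}[Numerical abundance]\label{thm:abundance}
Let $X$ be a smooth projective variety with $K_X$ nef. Then $K_X$ is numerically equivalent to a semiample rational line bundle. So there is a morphism $X\to B$ with connected fibers, onto a normal projective variety, such that $K_X$ is numerically the pullback of an ample class.
\end{theorem}

\subsection{Reduction to abelian schemes}

Results like the next one go back to Koll\'ar \cite{Kollar}; compare \cite{Horing,JR,BM2,BC}. We include a proof because we cannot assume anything about the fundamental group.

\begin{proposition}\label{prop:scheme}
Let $M$ be a smooth projective variety with no rational curves, bearing a holomorphic Cartan geometry. Then some finite \'etale cover of $M$ is an abelian scheme over a smooth projective variety with ample canonical bundle.
\end{proposition}
\begin{proof}
Suppose that $g : Z\to M$ is a morphism from a smooth projective variety, with $K_Z\equiv0$ and $g^*K_M\equiv0$. Then $g^*TM$ is a quotient of $g^*\cA$, so it is numerically flat by lemma~\ref{lem:flat}.

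Apply this to a general fiber $Z$ of the map $M\to B$ of theorem~\ref{thm:abundance}. The normal bundle of $Z$ is trivial, so $c_1(Z)$ and $c_2(Z)$ vanish rationally. By Yau's theorem, $Z$ is an \'etale quotient of an abelian variety. Let $d=\dim Z$.

\emph{A moduli space.} Fix an ample line bundle $L$ on $M$. Consider abelian varieties $A$ of dimension $d$, with level $3$ structure and a morphism $g : A\to M$, such that $g^*K_M\equiv0$ and $g^*L$ is ample and symmetric. Polarize $A$ by $g^*L$. These objects are parameterized by closed subschemes of relative Hom schemes over the fine moduli schemes of polarized abelian varieties. This gives countably many quasiprojective components. Every ample line bundle on an abelian variety has a symmetric translate, so a general point of $M$ lies in some $g(A)$. Hence there is a reduced irreducible component $S$, with universal abelian scheme $M'\to S$, for which the evaluation map $e : M'\to M$ is dominant.

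\emph{The variety $S$ is projective.} Take a punctured curve germ in $S$. After a finite base change, the family of abelian varieties has semistable reduction. Mumford's construction then gives it a regular projective model in which each component of the special fiber contains a dense torsor under the identity component of the special fiber of the N\'eron model \cite{Kunnemann}. The map to $M$ extends to this model. The top self-intersection of $g^*L$ on the special fiber is positive, so the map is generically finite on some component. That component is not covered by rational curves. So the toric rank is zero, and the family has good reduction. The polarization, the level structure and the map $g$ all extend over the puncture, and define a point of $S$.

\emph{The map $e$ is unramified.} Take $(A,g)\in S$ and $a\in A$. The map $g$ is finite and $g^*TM$ is numerically flat, so $dg$ takes each nonzero invariant vector field to a nowhere vanishing section. Thus $g$ is an immersion, with numerically flat normal bundle.

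A tangent vector to $M'$ at $(A,g,a)$ is a first order deformation $(A_\varepsilon,g_\varepsilon,a_\varepsilon)$. The pair $(A_\varepsilon,g_\varepsilon)$ determines a section of the normal bundle. If the vector lies in the kernel of $de$, then this section vanishes at $a$, and so everywhere. Therefore $g_\varepsilon$ is a trivial deformation up to a change of origin: $A_\varepsilon$ is constant and $g_\varepsilon(x)=g(x+\varepsilon v)$ for some $v\in T_0A$. Symmetry of $g_\varepsilon^*L$ says that $2v$ lies in the kernel of the differential of the polarization, so $v=0$. As $g$ is an immersion, $a_\varepsilon$ is constant too.

So $e$ is a finite, surjective and unramified map from an integral scheme to a smooth variety, and hence is \'etale. In particular $S$ is smooth and has no rational curves.

\emph{The bundle $K_S$ is ample.} The map $M'\to B$ contracts the fibers over $S$, and $\dim S=\dim B$. So $K_{M'}|_S=K_S\otimes\det F$ is nef and big. Apply theorem~\ref{thm:abundance} to $S$, and let $Z'$ be a general fiber. Then $K_{Z'}\equiv0$ and $\det F|_{Z'}$ is big. But $F|_{Z'}$ lies in a flat bundle, which is semistable of degree zero by lemma~\ref{lem:flat}. So $Z'$ is a point, and $K_S$ is big, hence ample.
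\end{proof}

\section{The model}\label{sec:model}

\subsection{Subalgebras containing a nilradical}

Let $\fg$ be reductive. Extend the Killing form of $[\fg,\fg]$ to a nondegenerate form $b$ on $\fg$, which is the trace form of a faithful representation. By the \emph{nilradical} of a parabolic subalgebra $\fq$ we mean $\fq^\perp$.

\begin{lemma}\label{lem:orbit}
Let $\fh\subset\fg$ be a subalgebra, and fix a conjugacy class of parabolic subalgebras. Those members of the class whose nilradical lies in $\fh$, if there are any, form a single orbit of an algebraic group whose Lie algebra lies in $\fh$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of these parabolic subalgebras. Their unipotent radicals generate a connected algebraic subgroup $H_0$ of the adjoint group. The Lie algebra of $H_0$ is generated by the nilradicals, so it lies in $\fh$. Hence $H_0$ normalizes $\fh$ and preserves $Y$.

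Take $\fq,\fq'\in Y$. The unipotent radical of $\fq'$ fixes some point of the closure of the orbit $H_0\fq$ in the flag variety. Its only fixed point in the flag variety is $\fq'$, since it fixes only one line in an irreducible representation whose highest weight line has stabilizer $\fq'$. So $\fq'\in\overline{H_0\fq}$, and likewise $\fq\in\overline{H_0\fq'}$. The two orbits are therefore equal.
\end{proof}

\subsection{Faces}

\begin{definition}
A \emph{face} of a semisimple Lie algebra $\fs$ is a nonzero abelian inner ideal, i.e. a subspace $\ff\neq0$ with $[\ff,\ff]=0$ and $[\ff,[\ff,\fs]]\subset\ff$.
\end{definition}

Every face is the top piece $\fs_k$ of a grading $\fs=\fs_{-k}\oplus\dots\oplus\fs_k$; see Fern\'andez L\'opez, Garc\'\i a, G\'omez Lozano and Neher \cite{FGGN}. In particular, a face is the sum of its intersections with the simple ideals of $\fs$.

Suppose that $\fs$ is simple. The top piece of a nontrivial grading is the space of invariants of the nilradical $\fs_{>0}$, and is irreducible under $\fs_0$. It follows that the normalizer of a face is parabolic, and that the face is the top piece of the standard grading of its normalizer. So faces fall into finitely many conjugacy classes, each of them compact.

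\begin{lemma}\label{lem:graded}
Let $\fg=\bigoplus\fg_t$ be a reductive Lie algebra graded by real numbers, with center in $\fg_0$ and largest degree $a>0$. Let $\fh$ be a subalgebra which contains $\fu=\fg_{>0}$ and contains no nonzero ideal of $\fg$. Put
\[
\ff=\fh^\perp\cap\fg_a,\qquad \fii=\ff^\perp\cap\fg_{-a}.
\]
Then
\begin{enumerate}
\item $\ff\ne0$,
\item $[\ff,[\ff,\fii]]$ is a proper subspace of $\ff$, and
\item if $[\ff,[\ff,\fii]]=0$, then $\ff$ is a face of $[\fg,\fg]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pick a simple ideal $\fs$ with $\fs_a\ne0$. The space $[\fu\cap\fs,\fh^\perp]$ lies in $\fh^\perp\cap\fs$ and is stable under $\fu$. If it is nonzero, then it contains a nonzero invariant of $\fu$, which lies in $\fs_a$. If it is zero, then the projection of $\fh^\perp$ to $\fs$ lies in $\fs_a$. This projection is nonzero, because $\fs\not\subset\fh$. The grading element of $\fs$ is then orthogonal to $\fh^\perp$, so it lies in $\fh$. Bracketing with it shows that the projection lies in $\fh^\perp$.

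(2) The terms of lowest degree of the elements of $\fh$ span a graded subalgebra $\fl\supset\fu$. Its piece $\fl_{-a}$ is the projection of $\fh$ to $\fg_{-a}$. So $\fl_{-a}=\fii$ and $\ff=\fl^\perp\cap\fg_a$. Thus $\ff$ lies in the ideal $\fr=\fl\cap\fl^\perp$ of $\fl$, which is solvable by Cartan's criterion. The subalgebra $[\fl,\fr]$ consequently acts nilpotently on $\fg$. Its part of degree zero contains $[\ff,\fii]$ and preserves $\ff$. Apply Engel's theorem.

(3) By degrees, $\ff$ is abelian and $[\ff,[\ff,\fg]]=[\ff,[\ff,\fg_{-a}]]\subset\fg_a$. For $x,x'\in\ff$, $y\in\fg_{-a}$ and $z\in\fii$,
\[
b([x,[x',y]],z)=b(y,[x',[x,z]])=0.
\]
So $[x,[x',y]]$ lies in $\fii^\perp\cap\fg_a=\ff$.
\end{proof}

\subsection{Bundles of faces}

Let $\cS$ be the adjoint bundle of a principal bundle with holomorphic connection, over a connected complex manifold $Z$. Suppose that the structure group is the adjoint group of a simple Lie algebra $\fs$. A \emph{bundle of faces} is a subbundle $\cG\subset\cS$ all of whose fibers are faces. By compactness of the conjugacy classes, these fibers are all conjugate. So $\cG$ defines a reduction to the normalizer $Q$ of a face. A face is orthogonal to its normalizer, so pairing $\theta_Q$ with $\cG$ gives a map
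\[
\theta_{\cG} : TZ\to\cG^*.
\]

\begin{lemma}\label{lem:compare}
Let $\cG\subset\cS$ be a subbundle. Suppose that over a dense Zariski open set there is a reduction to a parabolic subgroup $P$, and that there each fiber of $\cG$ is a face lying in the center of the nilradical of this reduction. Then $\cG$ is a bundle of faces, and over the open set $\theta_{\cG}$ is the pairing of $\theta_P$ with $\cG$.
\end{lemma}
\begin{proof}
To be a face is a closed condition. At each point of the open set, the normalizer of the face contains the nilradical of the $P$-reduction. So the intersection of the two parabolic subalgebras is parabolic \cite[4.4]{BT}. On a smaller dense open set these intersections form a reduction lying inside both, whose second fundamental form projects to both $\theta_P$ and $\theta_Q$.
\end{proof}

The next lemma plays the role of the gauge fixing of Drinfeld and Sokolov \cite{DS}. It needs no flatness.

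\begin{lemma}\label{lem:Jordan}
Let $\cG$ be a bundle of faces for which $\theta_{\cG}$ is an isomorphism. Then $Z$ has a holomorphic Cartan geometry modelled on an irreducible compact Hermitian symmetric space.
\end{lemma}
\begin{proof}
Write $\fq=\fs_0\oplus\dots\oplus\fs_k$, with face $\fs_k$. The subalgebra $\fs_{-k}\oplus\fs_0\oplus\fs_k$ is reductive, and $\fs_k$ is irreducible under $\fs_0$. So
\[
\fs'=\fs_{-k}\oplus[\fs_k,\fs_{-k}]\oplus\fs_k
\]
is a simple ideal of that subalgebra. The parabolic subalgebra $\fp'=\fs'\cap\fq$ of $\fs'$ has abelian nilradical. Hence the associated flag variety $G'/P'$, with $G'$ adjoint, is an irreducible compact Hermitian symmetric space.

Let $e^i$ and $e_i$ be dual bases of $\fs_k$ and $\fs_{-k}$. The element $\zeta_0=\sum[e^i,e_i]$ is central in $\fs_0$, and so is semisimple. Using a compact real form, choose the bases and a Hermitian form so that $\ad e_i$ is adjoint to $\ad e^i$. For $x\in\fs_j$ with $j>0$, we have $[e^i,x]=0$, and so
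\[
\langle[\zeta_0,x],x\rangle=\sum\bigl|[e_i,x]\bigr|^2 .
\]
Therefore the kernel $\fc$ of $\ad\zeta_0$ on $\fs_1\oplus\dots\oplus\fs_{k-1}$ commutes with $\fs'$.

At each point of the $Q$-bundle, $\theta_Q$ is a linear map from a tangent space of $Z$ to $\fs/\fq$. By hypothesis there are unique tangent vectors $v_i$ for which $\theta_Q(v_i)$ has component $e_i$ in $\fs_{-k}$. Let
\[
\zeta=\sum[e^i,\theta_Q(v_i)]\in\fq/\fs_k .
\]
This is well defined and independent of the basis. So $\zeta$ is a $Q$-equivariant holomorphic function on the bundle. It equals $\zeta_0$ plus terms of positive degree. Conjugating one degree at a time, we can bring any such element into $\zeta_0+\fc$. So the semisimple part of $\zeta$, in the Lie algebra of the algebraic group $Q/\exp\fs_k$, is conjugate to $\zeta_0$. This semisimple part is holomorphic, because the eigenvalues of $\zeta$ in a faithful representation are constant.

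The points where the semisimple part equals $\zeta_0$ form a holomorphic reduction to the stabilizer $Q_1$ of $\zeta_0\in\fq/\fs_k$. The group $Q_1$ is connected, with Lie algebra $\fs_0\oplus\fc\oplus\fs_k$. This Lie algebra is the sum of $\fp'$ and a subspace which commutes with $\fs'$, and which is therefore orthogonal to $\fs'$. So $Q_1$ normalizes $\fs'$, giving a morphism $Q_1\to P'$. The orthogonal projection $\fs\to\fs'$ is $Q_1$-equivariant and extends the derivative of this morphism. Projecting the connection form therefore gives a holomorphic connection on the associated $G'$-bundle. The second fundamental form of its $P'$-reduction is $\theta_{\cG}$, an isomorphism.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:product}
A locally symmetric variety has a flat geometry modelled on the compact dual of its universal covering space. A flag variety has its model geometry, and an abelian variety has one modelled on $\C^d$ acting on itself. So every product of varieties of these three kinds has a geometry with $G$ reductive.
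\end{example}

\begin{example}
Take any $G/H$, of dimension $d$, and a linear map $\C^d\to\fg$ whose image is complementary to $\fh$. On any abelian variety of dimension $d$, this map is a constant connection form, and it defines a Cartan geometry modelled on $G/H$. The geometry is curved unless the image is abelian. So every model occurs, and flatness cannot be expected.
\end{example}

\begin{example}
The universal families of abelian surfaces with quaternionic multiplication over compact Shimura curves have flat projective connections \cite{JR}. So the abelian schemes which occur need not become products on any finite cover.
\end{example}

\section{Uniformization for reductive groups}\label{sec:classification}

\begin{theorem}\label{thm:main}
Let $M$ be a smooth projective variety with a holomorphic Cartan geometry modelled on $G/H$, where $G$ is reductive. Then $M$ is a holomorphic bundle of flag varieties over a smooth projective variety $M_0$, and some finite \'etale cover of $M_0$ is an abelian scheme over a locally symmetric variety.
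\end{theorem}

By theorem~\ref{thm:drop} and proposition~\ref{prop:scheme}, it is enough to prove the following.

\begin{proposition}\label{prop:main}
Let $\pi : M\to S$ be an abelian scheme with $K_S$ ample. If $M$ has a holomorphic Cartan geometry modelled on $G/H$ with $G$ reductive, then $S$ is locally symmetric.
\end{proposition}

We prove this in the next four subsections.

\subsection{The polarization}

By lemma~\ref{lem:product}, we can assume that $S=S_1\times S_2$, where $S_1$ has positive dimension and irreducible restricted holonomy. We have to show that $S_1$ is locally symmetric. We also assume that $\fh$ contains no nonzero ideal of $\fg$.

In section~\ref{subsec:slopes}, take $\kappa=c_1(K_{S_1})+2c_1(K_{S_2})$. This is the class of a product of K\"ahler--Einstein metrics. On every finite \'etale cover of $S$, the pullback of $\Omega_{S_1}$ is stable of slope $1$, and the pullback of $\Omega_{S_2}$ is semistable of slope $1/2$.

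Let $\cG\subset\Omega_M$ be the pullback of $\Omega_{S_1}$, and let $\cD\subset TM$ be its annihilator. Lemmas~\ref{lem:restrict} and~\ref{lem:Arakelov} give
\begin{equation}\label{eq:slopes}
\cG\text{ is stable of slope }1,\qquad \mu_{\min}(\cD)>-1,\qquad\mu_{\max}(TM)\le0,
\end{equation}
where the middle condition is empty if $\cD=0$. Use $b$ to identify $\cA$ with its dual, so that
\[
\cG\subset\Omega_M=\cH^\perp\subset\cA .
\]

\subsection{The destabilizing reduction}

Let $\cA^{\ge t}$ be the Harder--Narasimhan filtration of $\cA$, indexed by slope. It consists of subbundles on a Zariski open set $M^\circ$ whose complement has codimension at least two. As in Atiyah and Bott \cite{AB}, the tensor product theorem and self-duality give
\[
[\cA^{\ge t},\cA^{\ge t'}]\subset\cA^{\ge t+t'},\qquad(\cA^{\ge t})^\perp=\cA^{>-t}.
\]
So over $M^\circ$ the fibers of $\cA^{\ge0}$ are parabolic subalgebras, whose nilradicals are the fibers of $\cA^{>0}$. They define a reduction to a parabolic subgroup $P$.

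In each of these fibers, the filtration comes from a grading. Indeed, pick a Cartan subalgebra of the parabolic, and let $t(\alpha)$ be the level of the root space of $\alpha$ in the filtration. Then $t(-\alpha)=-t(\alpha)$, and $t(\alpha+\beta)\ge t(\alpha)+t(\beta)$ whenever $\alpha+\beta$ is a root. Applying this inequality to $-\alpha$ and $-\beta$ gives equality.

By \eqref{eq:slopes}, the map $\cA^{>0}\to TM$ vanishes, so
\[
\cA^{>0}\subset\cH.
\]
Trivialize $\cA$ by a local section of $E$, so that $\cH$ becomes the constant subalgebra $\fh$. By lemma~\ref{lem:orbit}, the $P$-reduction can be written locally as $g(x)P$ with $dg\,g^{-1}$ valued in $\fh$. By \eqref{eq:theta}, $\theta_P$ then agrees with the isomorphism $TM=\cA/\cH$ modulo $\cH+\cA^{\ge0}$. In other words,
\begin{equation}\label{eq:pairing}
b(\theta_P(v),\xi)=\xi(v)\qquad\text{for }v\in TM,\ \xi\in\Omega_M\cap\cA^{>0}.
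\end{equation}

\subsection{The top slope}

Let $a=\mu_{\max}(\cA)$ and $\cA_a=\cA^{\ge a}$. Since $\cG\subset\cA$, we have $a\ge1$.

\begin{lemma}\label{lem:top}
We have $a=1$, and $\cG=\cH^\perp\cap\cA_1$ over $M^\circ$.
\end{lemma}
\begin{proof}
Pairing $\theta_P$ with $\cA_a$ gives a map $\theta : TM\to\cA_a^*$ over $M^\circ$. It extends to $M$, since the target is reflexive. By lemma~\ref{lem:graded}(1) and \eqref{eq:pairing}, $\theta\ne0$. The target is semistable of slope $-a\le-1$, so $\theta$ kills $\cD$ by \eqref{eq:slopes}. Thus $\theta$ is a nonzero map from $TM/\cD=\cG^*$, which is stable of slope $-1$. Hence $a=1$.

By \eqref{eq:pairing} again, every covector in $\cH^\perp\cap\cA_1$ annihilates $\cD$, and so lies in $\cG$. Conversely, $\cG\subset\cA_1$ because $\cG$ is stable of slope $1$.
\end{proof}

\subsection{The face}

\begin{lemma}
The bundle $\cG$ is a bundle of faces in the summand $\cS\subset\cA$ associated to one simple ideal of $\fg$. The map $\theta_{\cG}$ is the projection $TM\to\cG^*$.
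\end{lemma}
\begin{proof}
Let $\cI$ be the kernel of $\cA_1^*\to\cG^*$. Both of these sheaves are semistable of slope $-1$, so $\cI$ is zero or semistable of slope $-1$. The double bracket $(x,x',z)\mapsto[x,[x',z]]$ defines a map $\cA_1\otimes\cA_1\otimes\cA_1^*\to\cA_1$. At each point of $M^\circ$, lemma~\ref{lem:top} identifies the fibers of $\cG$ and $\cI$ with the spaces $\ff$ and $\fii$ of lemma~\ref{lem:graded}. By part (2) of that lemma, the double bracket restricts to a map
\[
\cG\otimes\cG\otimes\cI\to\cG
\]
whose image has smaller rank than $\cG$. A nonzero image would have slope at least $1+1-1=1$, contradicting the stability of $\cG$. So the map vanishes. By part (3), the fibers of $\cG$ over $M^\circ$ are faces of $[\fg,\fg]$.

A face is the sum of its intersections with the simple ideals. So the projections of $\cA$ to its simple summands preserve $\cG$. As $\cG$ is stable, it lies in just one of these summands. Now apply lemma~\ref{lem:compare} and \eqref{eq:pairing}.
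\end{proof}

Restrict $\cS$, its connection and $\cG$ to a copy $S_1\times\{\text{point}\}$ of $S_1$ in the zero section. There $\theta_{\cG}$ is the identity map of $TS_1$. By lemma~\ref{lem:Jordan} and theorem~\ref{thm:KO}, $S_1$ is locally symmetric. This proves proposition~\ref{prop:main} and theorem~\ref{thm:main}.

\begin{corollary}
The universal covering spaces of the varieties in theorem~\ref{thm:main} are exactly the products
\[
(\text{flag variety})\times\C^d\times(\text{bounded symmetric domain}).
\]
\end{corollary}
\begin{proof}
The universal covering space of an abelian scheme is the pullback of the vector bundle $F^*$ to the universal covering space of the base. By Grauert's Oka principle, this vector bundle is trivial over a bounded symmetric domain. For the same reason, the bundle of flag varieties is trivial over its total space. Conversely, every bounded symmetric domain has a smooth compact quotient, by a theorem of Borel, so example~\ref{ex:product} realizes each product.
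\end{proof}

\section{Arbitrary models}\label{sec:any}

\begin{theorem}\label{thm:any}
Let $\pi : M\to S$ be an abelian scheme, where $K_S$ is ample and $S$ has Picard number one. If $M$ has a holomorphic Cartan geometry, with any model, then $S$ is locally symmetric.
\end{theorem}

In this section all slopes are taken on $S$, with $\kappa=c_1(K_S)$. So $\Omega_S$ is semistable of slope $1$.

\begin{lemma}\label{lem:Kempf}
There are a simple adjoint quotient of $G$, and a maximal parabolic subgroup $P$ of it containing the image of $H$, with the following property. The bundle $\cU$ associated to the center of the nilradical of $P$ is a subbundle of $\Omega_M$, has degree zero on the fibers of $\pi$, and has positive degree on $S$.
\end{lemma}
\begin{proof}
Let $n=\dim M$. The canonical bundle is associated to an $H$-invariant line in $\Lambda^n\fg^*$. Passing to a composition factor, it is associated to an $H$-invariant line $\ell$ in an irreducible $G$-module $W$. The group $G$ acts on $W$ through scalars and a semisimple algebraic group. The line bundle associated to $\det W$ has a holomorphic connection, so is numerically trivial.

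If a homogeneous invariant of the semisimple group, of positive degree, were nonzero on $\ell$, then $K_M$ would be numerically trivial. But $K_M|_S=K_S\otimes\det F$ has positive degree. So $\ell$ is unstable. Kempf's parabolic subgroup \cite{Kempf} contains the stabilizer of $\ell$. By Ramanan and Ramanathan \cite[Proposition 1.12]{RR}, some positive power of the character of $\ell$ is the restriction of a strictly dominant character of this parabolic subgroup, up to a power of $\det W$.

Let $P_i$ be the maximal parabolic subgroups containing Kempf's, and $\cU_i$ the bundles associated to the centers of their nilradicals. The character of $\det\cU_i$ is a positive multiple of the fundamental weight of $P_i$. Hence
\[
K_M\equiv\sum c_i\det\cU_i,\qquad c_i>0.
\]
The Killing form identifies $\cU_i$ with a subbundle of $\cA^*$ annihilating $\cH$, so $\cU_i\subset\Omega_M$. On a fiber of $\pi$, the bundle $\Omega_M$ is an extension of trivial bundles. So each $\cU_i$ has degree at most zero there, and hence degree zero. On $S$, some $\cU_i$ has positive degree.
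\end{proof}

\begin{lemma}\label{lem:contains}
Along the zero section, $\Omega_S\subset\cU$.
\end{lemma}
\begin{proof}
Let $\cG_0=\Omega_S\cap\cU|_S$, and let $F'$ be the image of $\cU|_S$ in $F$. On the fiber over a general point $x\in S$, the bundle $\cU$ is numerically flat. A section of its dual which vanishes at the origin vanishes everywhere, so its image in $F_x\otimes\OO$ is $F'_x\otimes\OO$. The kernel is a subbundle of degree zero of a trivial bundle, so it is $\cG_{0,x}\otimes\OO$. Comparing with the extension class of \eqref{eq:cotangent}, we find
\[
\KS(F')\subset\cG_0\otimes F^*.
\]

Suppose that $\cG_0$ has rank less than $s=\dim S$. By Bogomolov--Sommese vanishing, no big line bundle maps nontrivially to $\Omega^p_S$ for $p<s$. The Picard number is one, so no subsheaf of $\cG_0$ has positive degree. By lemma~\ref{lem:Arakelov}, the same holds for $\cG_0\otimes F^*$. Since $\cU|_S$ has positive degree, so does $F'$. The maximal destabilizing subsheaf of $F'$ is then killed by $\KS$ and has positive degree. This contradicts the semistability of the Higgs bundle.
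\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:any}]
Work on $S$. The sheaf $\cU/\Omega_S$ lies in $F$, so all of its slopes are less than $1$. Hence $\mu_{\min}(\cU^*)=-1$. The double bracket gives a map
\[
\Omega_S\otimes\Omega_S\otimes\cU^*\to\cU
\]
whose source has all slopes at least $1$. So its image lies in $\Omega_S$. This says that the fibers of $\cG=\Omega_S$ are faces. The $P$-reduction is induced from $E$, so $\theta_P$ pairs with $\cU\subset\Omega_M$ by evaluation of covectors. By lemma~\ref{lem:compare}, $\theta_{\cG}$ is the identity map of $TS$. Apply lemma~\ref{lem:Jordan} and theorem~\ref{thm:KO}.
\end{proof}

\section{Conclusions}

For reductive $G$, neither the choice of $H$ nor the curvature produces any new universal covering space among smooth projective varieties. The products of the classical flat examples already give them all.

Three questions are left open. We have not determined which abelian schemes over a given locally symmetric variety occur. We have not treated K\"ahler manifolds which are not projective, where there need be no zero section. Finally, we do not know whether theorem~\ref{thm:any} holds for every Picard number. Its proof uses the Picard number only to exclude subsheaves of $\Omega_S$ of lower rank and positive degree. So a counterexample would need both such a subsheaf and a nonreductive symmetry group.

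\end{document}
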